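\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\free}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\myparagraph}[1]{\bigskip\noindent{\textbf{#1}}}

\title{Free spaces of convex polyhedra translating\\ amidst polyhedral obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a convex polyhedron $B$ and polyhedral obstacles of total size
  $n$ in $\R^3$, we ask how complex the space of collision-free
  translations of $B$ can be. We determine the answer for every fixed
  $B$. It is $\Theta(n^2)$ if the edges of each facet of $B$ come in
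  parallel pairs, and $\Theta(n^2\alpha(n))$ otherwise. For $k$ convex
  obstacles the two bounds become $\Theta(nk)$ and
  $\Theta(nk\alpha(k))$. This closes the gap between $O(n^2\log n)$ and
  $\Omega(n^2\alpha(n))$ left by Aronov and Sharir [SICOMP97].
\end{abstract}

\section{Introduction}
Moving a rigid body among obstacles is one of the oldest problems in
computational geometry. Exact algorithms for it build the \emph{free
space}, the set of placements at which the body penetrates no obstacle,
so their cost depends on the combinatorial complexity of this set. The
same set describes all solutions of the corresponding placement problem.

\myparagraph{Translating a convex polyhedron.} Let $B$ be a convex
polyhedron, the \emph{robot}, which translates among $k$ disjoint convex
polyhedral obstacles $A_1,\dots,A_k$ with $n$ vertices in total. Its free
space $\free$ is the complement of the union of the interiors of the
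Minkowski sums $P_i=A_i-B$. Let $N$ be the total complexity of these
sums. If $B$ has $r$ vertices, then $N=O(rn)$.

In the plane, Kedem et al.~\cite{KLPS} showed that the free space has
linear complexity. In three dimensions, Halperin and Yap~\cite{HY} proved
the bound $O(n^2\alpha(n))$ for a box and for a flat convex polygon, where
$\alpha$ is the inverse Ackermann function. See also de Berg et
al.~\cite{BEG} for polygons.

Aronov and Sharir~\cite{AS} treated arbitrary convex polyhedra. They
proved that $\free$ has complexity $O(Nk\log k)$, and that it can have
complexity $\Omega(Nk\alpha(k))$. For a fixed robot this leaves a gap
between $O(n^2\log n)$ and $\Omega(n^2\alpha(n))$. Bounds on unions of
arbitrary convex polyhedra~\cite{AST} cannot close it, since they
necessarily contain a term $k^3$. Neither can bounds on a single cell in
an arrangement of triangles~\cite{castles}, since they cover only one
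component of $\free$.

Recently, Nivasch~\cite{Nivasch} obtained the tight bound $O(n^2)$ for a
box and for a flat convex polygon whose edges come in parallel pairs. He
names the gap above as the main open problem, and also asks for sharper
bounds in terms of the number of obstacles~\cite[Section~8]{Nivasch}. To
our knowledge, no improvement of the general upper bound has appeared
since~\cite{AS}.

\myparagraph{New result.} We prove that $\free$ has complexity
$O(Nk\alpha(k))$, with an absolute constant
(Theorem~\ref{thm:general}). This matches the lower bound of Aronov and
Sharir.

We then find the exact order for each individual robot
(Theorem~\ref{thm:main}). Call $B$ a \emph{belt polytope} if, in each facet
of $B$, every edge is parallel to another edge of that facet. The
worst-case complexities for a fixed three-dimensional $B$ are as follows.
\begin{center}
  \begin{tabular}{|l||c|c|}\hline
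    Robot & $k$ convex obstacles & polyhedral obstacles\\ \hline
    belt polytope & $\Theta(nk)$ & $\Theta(n^2)$\\ \hline
    any other convex polytope & $\Theta(nk\alpha(k))$ & $\Theta(n^2\alpha(n))$\\ \hline
  \end{tabular}
\end{center}
The first row includes all zonohedra. The second includes all Platonic
solids except the cube, so central symmetry does not remove the factor
$\alpha$. As in earlier work, we count vertices, edges and faces for
obstacles in general position. For the number of vertices, the table and
the bound $O(rnk\alpha(k))$ hold without this assumption.

\myparagraph{Overview of techniques.} Our starting point is the analysis
of largest similar copies of a polygon by Eom, Lee and Ahn~\cite{ELA},
which builds on Chew and Kedem~\cite{CK}. They pin the polygon at a
\emph{hinge}, let it expand, and charge combinatorial changes to the lower
envelope of the resulting \emph{expansion functions}. They sharpen the
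count in two ways: by grouping the functions so that few are active at a
time, and by cutting a range into a constant number of parts, none longer
than the intervals involved. Our problem has no scaling, but we introduce
it as an auxiliary parameter in order to use these ideas. The proof has
three parts.
\begin{enumerate}
\item We extend the edges of $\free$ into the polytopes $P_i$. This gives
  a graph inside each $P_i$. By random sampling, it suffices to count
  certain leaves of the smallest components of these graphs, which we call
  \emph{lonely}.
\item At a lonely leaf, the robot touches $A_i$ and two other obstacles.
  We shrink it about each of the latter two contacts. This produces two
  curves on $\partial P_i$ that lead to hinges. The curves form a planar
  graph, in which the lonely leaves are edges and the pieces of the
  envelope of expansion functions are nodes.
\item For a belt polytope, all chords parallel to an edge are long. We cut
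  facets of $P_i$ into bands thinner than these chords, and the factor
  $\alpha(k)$ disappears.
\end{enumerate}

The first part uses Tagansky's form~\cite{Tagansky} of the Clarkson--Shor
technique~\cite{CS}, which also underlies~\cite{AS,AST}. That technique
loses a logarithm if it finds only one vertex of level one per vertex of
level zero. We find $4/3$ of them. The planarity argument of the second
part makes this possible, and is the main new step. It exploits the fact
that a free copy stays free when it shrinks about a contact, as in the
star-shapedness of convex-distance Voronoi cells~\cite{LS}. The case
analysis in the third part is modelled on the treatment of boxes
in~\cite{HY,Nivasch}, and the lower bounds adapt constructions
from~\cite{AS,exterior}.

\section{Preliminary}
\subsection{Davenport--Schinzel sequences and lower envelopes}
A \emph{run} of a sequence is a maximal block of equal consecutive
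entries. Hart and Sharir~\cite{HS} proved that a sequence on $m$ symbols
with no subsequence $g,h,g,h,g$, where $g\ne h$, has $O(m\alpha(m))$ runs.
Wiernik and Sharir~\cite{WS} constructed $m$ nonvertical segments in
general position whose lower (or, by reflection, upper) envelope contains
$\Omega(m\alpha(m))$ crossings.

A symbol is \emph{active} at a position if it occurs at or before that
position and also after it. The next lemma is due to Huttenlocher et
al.~\cite{HKK}, and is the tool for merging envelopes in~\cite{ELA}.

\begin{lemma}\label{lem:ds}
  Suppose that a sequence on $m$ symbols has no subsequence $g,h,g,h,g$
  with $g\neq h$, and that at most $k$ symbols are active at each
  position. Then it has $O(m\alpha(k))$ runs.
\end{lemma}
\begin{proof}
  Cut the sequence into at most $\lceil m/k\rceil$ blocks, each with at
  most $k$ first occurrences. A symbol in a block either first occurs
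  there or is active at the end of the preceding block. So each block has
  at most $\min(m,2k)$ symbols. Apply the bound of Hart and Sharir to each
  block.
\end{proof}

\subsection{Minkowski sums and contacts}\label{sec:contacts}
Throughout, $B$ is a three-dimensional convex polytope with $r$ vertices.
The obstacles are convex polytopes of any dimension with pairwise disjoint
relative interiors. We write $P_i=\{a-b\mid a\in A_i,\ b\in B\}$ and
$\free=\R^3\setminus\bigcup_i\inte P_i$. A \emph{copy} of $B$ is a set
$p+\delta B$ with $0<\delta\le1$. It \emph{touches} $A_i$ if it meets
$A_i$ but its interior does not. Thus $x+B$ meets $A_i$ if and only if
$x\in P_i$, and touches $A_i$ if and only if $x\in\partial P_i$.

General position consists of three conditions. The first is the following.
\begin{itemize}
\item[(G1)] The obstacles are pairwise disjoint. No obstacle edge is
  parallel to a facet of $B$, and no edge of $B$ is parallel to a
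  two-dimensional face of an obstacle.
\end{itemize}
A copy that touches $A_i$ then meets it in a single point. Hence each
$z\in\partial P_i$ has a unique representation $z=a_i(z)-b_i(z)$ with
$a_i(z)\in A_i$ and $b_i(z)\in B$. The maps $a_i$ and $b_i$ are continuous,
and are affine on each facet.

A facet of $P_i$ pairs a vertex of $B$ with a two-dimensional face of
$A_i$, an edge of $B$ with an edge of $A_i$, or a facet of $B$ with a vertex
of $A_i$. Facets of the second kind are parallelograms, and we leave them
whole. We triangulate the others by diagonals. The resulting polygons are
\emph{tiles}, and their edges are \emph{sides}. We speak of \emph{vertex
tiles}, \emph{edge tiles} and \emph{facet tiles}, according to the face of
$B$ involved. There are $O(N)$ tiles and sides. On each side of $P_i$,
either $a_i$ or $b_i$ is constant.

For a tile $g$ of $P_j$, let $\nu_g$ be its outer unit normal and let
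$c_g=\max_{a\in A_j}\nu_g\cdot a$. For $y\in g$, the point $a_j(y)$
maximizes $\nu_g$ over $A_j$, and $b_j(y)$ minimizes it over $B$.
\begin{itemize}
\item[(G2)] Whenever relatively open tiles, relatively open sides or
  vertices of distinct polytopes $P_i$ have a common point, their affine
  hulls meet transversally.
\item[(G3)] For each tile $g$ of $P_j$, the plane $\nu_g\cdot q=c_g$
  contains no vertex of an obstacle other than $A_j$.
\end{itemize}
For disjoint obstacles, small generic rotations give (G1), and small
generic translations then give (G2) and (G3). All three conditions pass to
subfamilies. We assume them unless we say otherwise.

By (G2), no point lies on four boundaries $\partial P_i$. A point on three
boundaries is a \emph{triple point}. It lies in the relative interiors of
three tiles with independent normals. A point where a side of one polytope
meets the boundary of another is a \emph{side point}. It lies in the
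relative interior of a tile of the latter, and on no third boundary. The
\emph{level} of a point is the number of polytopes $P_i$ that contain it in
their interior. Let $T_0$ and $T_1$ be the numbers of triple points of
level $0$ and $1$, and let $S$ be the number of side points. For a tile
$f$, let $m_f$ be the number of tiles of other polytopes that meet $f$.

\begin{lemma}\label{lem:basic}
  We have $S=O(Nk)$ and $\sum_f m_f=O(Nk)$. The complexity of $\free$ is
  $O(T_0+Nk)$.
\end{lemma}
\begin{proof}
  A side crosses the boundary of another polytope at most twice, which
  bounds $S$. Two intersecting tiles of distinct polytopes share a segment
  that ends at a side point, and a side point lies in only two such pairs.
  This bounds $\sum_f m_f$. A vertex of $\free$ is a vertex of some $P_i$,
  a side point, or a triple point of level $0$. Vertices of the first kind
  have total degree $O(N)$, and the others have degree three. Finally,
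  every face has an edge, and each edge borders two faces.
\end{proof}

For $z\in\partial P_i$ and $0<\delta\le1$, define
\[
  K_i(z,\delta)=a_i(z)+\delta\,(B-b_i(z)).
\]
This is $z+B$, shrunk about its contact with $A_i$. For fixed $z$ these
copies are nested and touch $A_i$. Conversely, let a copy $K$ touch $A_i$.
Expanding $K$ to full size about its contact point gives a translate $z+B$
that touches $A_i$, and we set $\pi_i(K)=z$. Then $K=K_i(z,\delta)$, where
$\delta$ is the scale of $K$. The map $\pi_i$ is semialgebraic. It is
continuous because the contact point is unique and $A_i$ is compact. We say
that $K$ touches $A_j$ \emph{through} a tile $g$ of $P_j$ if
$\pi_j(K)\in\relint g$. In that case $\min_{q\in K}\nu_g\cdot q=c_g$.

\begin{lemma}\label{lem:nested}
  If copies $K\subseteq K'$ touch $A_j$ through $g$ and $g'$, respectively,
  then $g$ and $g'$ lie in the same facet of $P_j$.
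\end{lemma}
\begin{proof}
  The plane $\nu_{g'}\cdot q=c_{g'}$ weakly separates $A_j$ from $K'$, and
  so from $K$. It therefore contains the contact point of $K$, and it also
  separates $A_j$ from $\pi_j(K)+B$. Hence $\pi_j(K)\in\relint g$ lies in
  the facet with normal $\nu_{g'}$.
\end{proof}

\subsection{Degenerate obstacles}
In this subsection we do not assume general position. For $x\in\free$,
take the smallest face containing $x$ of each $P_i$ that contains $x$. The
point $x$ is a \emph{vertex} if the affine hulls of these faces meet only
in $x$. It is a \emph{convex vertex} if, in addition, all these faces are
facets.

\begin{lemma}\label{lem:perturb}
  All but $O(Nk)$ vertices of $\free$ are convex. The obstacles can be
  replaced by similar ones in general position, so that the new free space
  has at least as many vertices as $\free$ has convex vertices.
\end{lemma}
\begin{proof}
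  A vertex that is not convex is either a vertex of some $P_i$, or an
  endpoint of the intersection of an edge of some $P_i$ with some $P_j$.
  There are $O(Nk)$ such points.

  Shrink $B$ and each obstacle by the same factor, close to $1$, about
  relative interior points. The obstacles become disjoint, and each $P_i$
  shrinks into its own interior. Much smaller rigid motions of the
  obstacles give general position. We obtain polytopes $P_i'\subset P_i$,
  as close to $P_i$ as we wish, and a free space $\free'\supseteq\free$.

  Choose disjoint small closed balls around the convex vertices. In the
  ball $U$ around $x$, the set $\free$ agrees with a pointed convex cone
  with apex $x$. So some linear function $\varphi$ attains its minimum on
  $\free\cap U$ only at $x$. The compact set
  $\{y\in\partial U\mid\varphi(y)\le\varphi(x)\}$ is covered by the sets
  $\inte P_i$, and hence by the sets $\inte P_i'$ if the perturbation is
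  small. Thus the lexicographically first minimizer of $\varphi$ on
  $\free'\cap U$ lies in $\inte U$. It is not the midpoint of a segment in
  $\free'$, so it is a vertex. Finally, rescale the whole scene to restore
  $B$.
\end{proof}

\section{The number of vertices for an arbitrary robot}
We reduce the problem to counting lonely leaves in
Section~\ref{sec:reduction}, and we count them in
Section~\ref{sec:lonely}.

\subsection{The number of triple points in terms of lonely leaves}
\label{sec:reduction}
Let $\Gamma_i$ be the set of points of $P_i$ that lie on $\partial P_j$ for
at least two indices $j\ne i$, and in $\inte P_j$ for no $j\ne i$. By (G2),
$\Gamma_i$ is a finite graph with polygonal arcs and two kinds of nodes.
Its points on $\partial P_i$ are \emph{leaves}, of degree one. They are the
triple points of level $0$ on $\partial P_i$. Its \emph{branch nodes}, of
degree three, are the triple points of level $1$ in $\inte P_i$. An arc can
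bend or change tiles only at a side point. Over all $i$, there are $3T_0$
leaves and $T_1$ branch nodes.

A component with $\ell$ leaves and $c$ branch nodes satisfies
$c\ge\ell-2$ and $c\equiv\ell\pmod 2$. Hence $c\ge\ell/2$, unless the
component is a \emph{path}, with $(\ell,c)=(2,0)$, or a \emph{tripod}, with
$(\ell,c)=(3,1)$. A path or tripod is \emph{small} if it contains no side
point. It then consists of one or three segments, its \emph{legs}. A leg
lies in the relative interiors of two tiles. A small path meets exactly
three polytopes and a small tripod exactly four, counting $P_i$.

A leaf of a small component of $\Gamma_i$ is \emph{lonely} if its tile of
$P_i$ contains no other leaf of that component. Let $L$ be the number of
lonely leaves, summed over all $i$. Both leaves of a small path are lonely,
because the path passes through $\inte P_i$. A small tripod with no lonely
leaf has all three leaves in one tile of $P_i$. We call it \emph{flat}.

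Any two legs of a flat tripod span a triangle, which we call a
\emph{wing}. A wing lies in $P_i$ and in the relative interior of the tile
shared by its two legs. Its third edge, the \emph{base}, lies on
$\partial P_i$. Its relative interior misses the other two polytopes of the
tripod, since it lies strictly outside the planes of their tiles. A flat
tripod is \emph{clean} if no wing meets a fifth polytope.

\begin{lemma}\label{lem:unclean}
  At most $S$ flat tripods are not clean.
\end{lemma}
\begin{proof}
  For such a tripod in $\Gamma_i$, choose a wing $W\subset g$ that meets a
  fifth polytope. Let $Y$ be the set of points of $W$ in polytopes other
  than the four of the tripod. It is compact and misses the legs. Let $y$
  be the lexicographically first point of $Y$ among those farthest from the
  line of the base.

  If $y$ were on the base, it would be interior to a fifth polytope or be a
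  triple point. In both cases that polytope would contain points of $W$ off
  the base. So $y\in\relint W$. By the choice of $y$, the set $Y$ contains
  no half-disk centered at $y$. It follows that $y$ is a side point, and
  that $P_i$ is the only polytope with $y$ in its interior. Thus $y$
  determines $i$ and $g$.

  Suppose that two tripods give the same $y$, with wings $W$ and $W'$. Both
  bases lie on the boundary of the convex polygon $P_i\cap g$, the legs of
  $W$ miss those of $W'$, and the interiors of the wings overlap. Hence the
  wings are nested, say $W'\subset W$. The base of $W'$ is then part of the
  base of $W$, and the apex of $W'$ lies in $\relint W$. This apex belongs
  to four polytopes, so it is in $Y$. It is farther from the base than
  $y\in\relint W'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clean}
  There are at most $T_0/3$ clean flat tripods.
\end{lemma}
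\begin{proof}
  We show that a triple point $x$ is a leaf of at most one of them. Say
  that $x$ lies on tiles of $P_1,P_2,P_3$. Take affine coordinates with
  origin $x$, such that these tiles lie in the planes $y_i=0$ and
  $P_i\subset\{y_i\le0\}$ for $i=1,2,3$.

  Suppose that $x$ is a leaf of a clean flat tripod of $\Gamma_1$. Its
  branch node lies on the negative $y_1$-axis and on a tile $h$ of a fourth
  polytope. Its other two leaves lie on $h$, one on the positive $y_2$-axis
  and one on the positive $y_3$-axis. The tripod is clean, and $x$ lies
  strictly outside the plane of $h$. So $h$ is the tile at which the
  positive $y_3$-axis first meets a polytope other than $P_1,P_2,P_3$. The
  plane of this tile crosses the $y_2$-axis at a positive point. If $x$
  were also a leaf of a clean flat tripod of $\Gamma_2$, the same plane
  would cross the $y_2$-axis at a negative point.
\end{proof}

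For a subfamily $R$ of the obstacles, let $N(R)$ be the total complexity of
its Minkowski sums. Let $T_0(R)$, $T_1(R)$ and $L(R)$ be the quantities
above when only $R$ is present.

\begin{lemma}\label{lem:recurrence}
  Let $\beta\ge1$. If $L(R)\le\beta\,|R|\,N(R)$ for every subfamily $R$,
  then $\free$ has complexity $O(\beta Nk)$.
\end{lemma}
\begin{proof}
  The inequality $c\ge\ell/2$ fails by $1$ for a path and by $1/2$ for a
  tripod. At most $S$ components contain a side point, since a side point
  lies in at most one graph $\Gamma_i$. At most $L$ components have a
  lonely leaf. The remaining paths and tripods are flat tripods. By
  Lemmas~\ref{lem:unclean} and~\ref{lem:clean},
  \begin{equation}\label{eq:gain}
    T_1\ \ge\ \tfrac32T_0-S-L-\tfrac12\bigl(S+\tfrac13T_0\bigr)
    \ \ge\ \tfrac43T_0-L-2S.
  \end{equation}
  The same holds in every subfamily.

  Let $R$ be a uniformly random subfamily of size $t$, and let $\tau_t$ and
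  $\omega_t$ be the expectations of $T_0(R)$ and $T_1(R)$. The expectation
  of $N(R)$ is $tN/k$. So \eqref{eq:gain} and Lemma~\ref{lem:basic} give
  $\omega_t\ge\frac43\tau_t-Mt^2$, where $M=O(\beta N/k)$ does not depend
  on $t$. Deleting a random member of $R$ shows that
  $\tau_{t-1}=(1-3/t)\tau_t+\omega_t/t$ for $t\ge3$. Therefore
  \[
    (t-\tfrac53)\,\tau_t\ \le\ t\,\tau_{t-1}+Mt^2.
  \]
  We have $\tau_2=0$, and $6t(t-1)(t-2)+t^2\le6t(t-1)(t-\frac53)$ for
  $t\ge3$. By induction, $\tau_t\le6Mt(t-1)$. Hence
  $T_0=\tau_k=O(\beta Nk)$, and Lemma~\ref{lem:basic} completes the proof.
\end{proof}

\subsection{The number of lonely leaves}\label{sec:lonely}
Fix $i$. A point $z\in\partial P_i$ \emph{sees} a tile $g$ of $P_j$,
$j\ne i$, if some copy $K_i(z,\delta)$ touches $A_j$ through $g$ and meets
no obstacle other than $A_i$ and $A_j$. The facet of $P_j$ containing $g$
is then the \emph{label} of $z$. A point has at most one label. Indeed, two
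witnessing copies are nested, so they touch the same $A_j$, and
Lemma~\ref{lem:nested} applies.

\myparagraph{Expansion functions along a side.} A side $s$ of $P_i$ plays
the role of a hinge. We show that the tiles seen from $s$ appear on a lower
envelope.

\begin{lemma}\label{lem:hinge}
  Let $\G$ be a set of $m$ tiles. Let $z_1,\dots,z_q$ be distinct points in
  order along a side $s$ of $P_i$, such that each $z_p$ sees a tile
  $g_p\in\G$. Then the sequence $g_1,\dots,g_q$ has $O(m\alpha(k))$ runs.
  If $\G$ contains only vertex tiles, it has $O(rm)$ runs.
\end{lemma}
\begin{proof}
  For a tile $g$ of $P_j$, $j\neq i$, let $I_g$ be the set of $z\in s$ such
  that some $K_i(z,\delta)$ touches $A_j$ through $g$. Other obstacles are
  ignored here. For convex sets $X$ and $Y$, the set
  \[
    C(X,Y)=\{(a-\delta b,\delta)\mid a\in X,\ b\in Y,\ 0<\delta\le1\}
  \]
  is convex. The copies in the definition of $I_g$ are the sets
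  $p+\delta B$ with $(p,\delta)$ in
  $C(a_i(s),b_i(s))\cap C(\relint a_j(g),\relint b_j(g))$. As a continuous
  image of this convex set, $I_g$ is an interval.

  If $K_i(z,\delta)$ touches $A_j$ through $g$, then
  $\delta\,u_g(z)=v_g(z)$, where
  \[
    u_g(z)=\nu_g\cdot b_i(z)-\min_{b\in B}\nu_g\cdot b\ \ge0,
    \qquad v_g(z)=\nu_g\cdot a_i(z)-c_g .
  \]
  Both functions are affine on $s$. Suppose that $u_g$ vanishes at a point
  of $I_g$. Then so does $v_g$. By (G3), $v_g$ is nonzero at the ends of
  $s$, so $a_i$ is not constant on $s$. Hence $b_i$ is constant, $u_g$
  vanishes on all of $s$, and $I_g$ is the single zero of $v_g$.

  Call $g$ \emph{proper} if $I_g$ has more than one point. For such a tile,
  $\delta$ is given on $I_g$ by the \emph{expansion function}
  $E_g=v_g/u_g>0$. If $b_i$ is constant on $s$, all the functions $E_g$ are
  affine. If $a_i$ is constant, all the functions $1/E_g$ are affine.
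  Distinct proper tiles $g$ and $h$ have the following properties.
  \begin{enumerate}
  \item[(a)] On $I_g\cap I_h$, the difference $E_g-E_h$ has the sign of an
    affine function.
  \item[(b)] If $g$ and $h$ belong to the same polytope, then
    $I_g\cap I_h=\emptyset$. Otherwise they lie in one facet by
    Lemma~\ref{lem:nested}. Then $E_g=E_h$ at a common point, and one copy
    touches through both tiles, which is impossible.
  \item[(c)] If $z\in I_h$ sees $g$, then $E_g(z)<E_h(z)$. Indeed, the two
    tiles belong to different obstacles by (b), and that of $h$ meets
    $K_i(z,E_h(z))$ but not $K_i(z,E_g(z))$.
  \end{enumerate}

  A tile that occurs twice in the sequence is proper. In a subsequence
  $g,h,g,h,g$, the three middle points would lie in $I_g\cap I_h$. By (c),
  $E_g-E_h$ would have the signs $+,-,+$ there, contrary to (a). If $g$ is
  active at position $p$, then $g$ is proper and $z_p\in I_g$. By (b), at
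  most $k$ tiles are active at a position. Lemma~\ref{lem:ds} gives the
  first bound.

  For the second, cut $s$ at the at most $2m$ endpoints of the intervals
  $I_g$, $g\in\G$. Consider an open piece, and distinct tiles $g,h$ that
  occur in it. Both expansion functions are defined on the whole piece. By
  (a) and (c), the pattern $g,h,g$ does not occur there, and $E_g=E_h$
  somewhere in the piece. So one copy touches two obstacles through $g$ and
  $h$. The obstacles are disjoint, so $g$ and $h$ involve different
  vertices of $B$. Each piece therefore has at most $r$ runs.
\end{proof}

\myparagraph{Trails from a lonely leaf.} We now connect each lonely leaf
to the sides of its tile.

\begin{lemma}\label{lem:trail}
  Let $x$ be a lonely leaf of $\Gamma_i$ in a tile $f$ of $P_i$, and let
  $g$ be either of the other two tiles through $x$. There is a simple
  semialgebraic arc in $f$ that starts at $x$, meets $\partial f$ exactly
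  at its other end, and all of whose points other than $x$ see $g$.
\end{lemma}
\begin{proof}
  Let $g$ be a tile of $P_j$. The component of $x$ contains a route of one
  or two legs, within $\relint g$, from $x$ to another leaf $x'$. Since $x$
  is lonely, $x'\notin f$. In the plane of $g$, this route lies on the
  boundary of an open half-plane or open quadrant that misses the one or
  two polytopes of the component other than $P_i$ and $P_j$. Move the
  vertices of the route slightly into that open region, keeping its ends on
  $\partial P_i$. This is possible by (G2). We obtain a polygonal path
  $\gamma\subset P_i\cap\relint g$ from a point $x^-\in\relint f$ to a
  point $x^+\in\partial P_i\setminus f$. Neither $\gamma$ nor the half-open
  segment $(x,x^-]$ meets a polytope other than $P_i$ and $P_j$. In
  particular, the points of $(x,x^-]$ see $g$, with $\delta=1$.

  Now shrink the robot about its contact with $A_j$. Let
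  \[
    Z=\{(y,\delta)\in\gamma\times(0,1]\mid K_j(y,\delta)\text{ touches }A_i\}.
  \]
  The obstacles $A_i$ and $A_j$ are at positive distance, so $\delta$ is
  bounded away from $0$ whenever $K_j(y,\delta)$ meets $A_i$. Touching is a
  closed condition, so $Z$ is compact. For each $y\in\gamma$, the copy
  $K_j(y,1)=y+B$ meets $A_i$, and the smallest copy $K_j(y,\delta)$ that
  meets $A_i$ touches it. As the copies are nested, the fiber of $Z$ over
  $y$ is a nonempty interval. A compact set that projects onto a connected
  set with connected fibers is connected. So $Z$ is connected.

  Map $(y,\delta)\in Z$ to $z=\pi_i(K_j(y,\delta))$. The copy
  $K_i(z,\delta)=K_j(y,\delta)$ touches $A_j$ through $g$. It is contained
  in $y+B$, so it meets no third obstacle. Hence $z$ sees $g$. The points
  $(x^-,1)$ and $(x^+,1)$ of $Z$ are mapped to $x^-$ and $x^+$. Thus the
  image of $Z$, together with $[x,x^-]$, is a connected semialgebraic
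  subset of $\partial P_i$ containing $x$ and $x^+$. Any two points of a
  connected semialgebraic set are joined in it by a simple semialgebraic
  arc~\cite{BCR}. Follow such an arc from $x$ towards $x^+$, and stop at
  its first point on $\partial f$.
\end{proof}

We call these arcs the two \emph{trails} of $x$.

\begin{lemma}\label{lem:lonely}
  A tile $f$ of $P_i$ contains $O(m_f\alpha(k))$ lonely leaves of
  $\Gamma_i$. Only $O(rm_f)$ of them lie on three vertex tiles.
\end{lemma}
\begin{proof}
  Let $X$ be the set of leaves to be counted, and draw both trails of each
  $x\in X$. Assign each distinct trail end on $\partial f$ to one side
  containing it, and record the tile seen along one trail that ends there.
  The recorded tiles all meet $f$, and $f$ has at most four sides. Let
  $\rho$ be the total number of runs in the sequences along the sides. By
  Lemma~\ref{lem:hinge}, it suffices to show that $|X|\le3\rho$.

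  Join consecutive ends in the same run by a segment of $\partial f$. These
  segments and the trails form a compact semialgebraic set of dimension at
  most one, and hence a finite plane graph~\cite{BCR}. We include $X$ and
  all trail ends among its vertices. Every vertex outside $X$ has a label.
  If $x\in X$ has a label, the witnessing copy lies in $x+B$. By
  Lemma~\ref{lem:nested}, the label is then the facet of one of the two
  tiles through $x$ other than $f$. If $x$ has no label, give it one of
  these two facets.

  Contract every edge whose endpoints have the same label. Each vertex is
  joined to a trail end by a path of constant label. For $x\in X$ this path
  is one of its two trails, and for any other vertex it is the rest of a
  trail through it. The ends in one run are identified as well. So the
  contracted graph is planar and has at most $\rho$ nodes.

  For each $x\in X$, one of its trails has a label different from that of
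  $x$. The first edge of this trail survives, and its endpoints carry the
  two facets of $x$ as labels. The planes of these facets meet the plane of
  $f$ only in $x$. So distinct leaves give edges between distinct pairs of
  nodes. Euler's formula yields $|X|\le3\rho$.
\end{proof}

By Lemmas~\ref{lem:basic} and~\ref{lem:lonely}, every subfamily $R$ has
$L(R)=O(|R|N(R)\alpha(k))$. Lemma~\ref{lem:recurrence} now gives the first
claim below. The second follows from Lemma~\ref{lem:perturb}, since
$N=O(rn)$ both before and after the perturbation.

\begin{theorem}\label{thm:general}
  The free space of a convex polytope translating among $k$ disjoint convex
  polytopes in general position in $\R^3$ has complexity $O(Nk\alpha(k))$,
  where $N$ is the total complexity of the $k$ Minkowski sums. Without
  general position, it has $O(rnk\alpha(k))$ vertices.
\end{theorem}

\section{The number of vertices for a fixed robot}
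From now on $B$ is fixed, and constants may depend on it. In particular,
$N=O(n)$. The following description of belt polytopes drives both the upper
and the lower bound.

\begin{lemma}\label{lem:belt}
  $B$ is a belt polytope if and only if, for every edge $e$ of $B$, every
  vertex of the projection of $B$ along $e$ is the image of an edge. In
  that case there is $\varepsilon>0$, depending only on $B$, such that
  every line that is parallel to an edge of $B$ and meets $P_j$ does so in
  a chord of length at least $\varepsilon$.
\end{lemma}
\begin{proof}
  Project along $e$. Suppose that a vertex of the projection is the image
  of an edge $e'$, as happens for $e'=e$. The two polygon edges at this
  vertex are the images of the two facets containing $e'$. Such a facet has
  a second edge parallel to $e'$ if and only if the other end of its image
  is the image of an edge. Taking $e'=e$ proves one direction, and walking
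  around the polygon proves the other.

  The length of a chord of $B$ parallel to $e$ is a concave function on the
  projection. For a belt polytope it is positive at all vertices, so it has
  a positive minimum. Finally, $P_j$ is a union of translates of $-B$.
\end{proof}

\subsection{Counting triple points for a belt polytope}
Cases 2 to 4 in the next proof use the observations on crossings of
envelopes made by Nivasch~\cite[Section~3]{Nivasch}. We include the
arguments.

\begin{lemma}\label{lem:bands}
  If $B$ is a belt polytope, then all but $O(nk)$ triple points of level
  $0$ lie on three vertex tiles.
\end{lemma}
\begin{proof}
  Fix a unit vector along each edge of $B$. Let $f$ be an edge tile or a
  facet tile. Let $e$ be the vector of its robot edge, or of some edge of
  its robot facet. In the plane of $f$, take $e$ as the upward direction.
  Take the horizontal axis along the obstacle edge for an edge tile, and
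  orthogonal to $e$ for a facet tile. Then $f$ has height at most the
  diameter of $B$. Cut $f$ into $O(1)$ closed horizontal \emph{bands} of
  height less than $\varepsilon$.

  Fix a band. The tiles of other polytopes meet it in at most $m_f$
  segments. The segment of a tile $g$ is a \emph{ceiling} if
  $\nu_g\cdot e<0$, a \emph{floor} if $\nu_g\cdot e>0$, and
  \emph{vertical} otherwise. A point of a ceiling is the lower end of a
  vertical chord of its polytope. By Lemma~\ref{lem:belt}, this chord
  extends beyond the top of the band. Floors are symmetric. Let $x$ be a
  triple point of level $0$ in the band, on the tiles $f,g,h$. In each case
  below we find $O(m_f)$ such points per band, which suffices by
  Lemma~\ref{lem:basic}.

  \smallskip\noindent\emph{Case 1: $g$ or $h$ is vertical.} Say $g$ is.
  Then $h$ is not, by (G2). If $h$ is a ceiling, the points of the band
  directly above $x$ are interior to its polytope. So $x$ is the highest
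  point of level $0$ on the segment of $g$. If $h$ is a floor, $x$ is the
  lowest one. This gives at most $2m_f$ points.

  \smallskip In the other cases, no ceiling passes strictly below $x$.
  Otherwise $x$ would be an inner point of a vertical chord of its
  polytope. Since $x$ has level $0$, that polytope would be the one of $g$
  or $h$, but their chords end at $x$. Likewise, no floor passes strictly
  above $x$. Draw vertical lines through the endpoints of all segments.
  Each line contains at most two of the remaining points, on its lowest
  ceiling and its highest floor. The lines cut the band into $O(m_f)$ open
  \emph{slabs}, if there is any segment at all. In a slab, the lower
  envelope of the ceilings is concave, and the upper envelope of the floors
  is convex. We show that each slab contributes $O(1)$ points.

  \smallskip\noindent\emph{Case 2: one ceiling and one floor.} Then $x$ is
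  an isolated common point of a concave and a convex graph. There are at
  most two such points.

  \smallskip\noindent\emph{Case 3: two ceilings or two floors, not both
  edge tiles.} Say they are ceilings, and $g$ is a vertex tile or a facet
  tile. We claim that two ceilings involving the same vertex or the same
  facet of $B$ are disjoint in the slab. They belong to different
  polytopes, since otherwise they would overlap along a side, contrary to
  (G2). For a common vertex of $B$, an intersection would place this vertex
  on two obstacles. For a common facet, the two tiles are parallel, and
  (G2) applies. So only $O(1)$ vertex tiles and facet tiles appear on the
  concave envelope, each in a single piece. The point $x$ is an end of one
  of these pieces.

  \smallskip\noindent\emph{Case 4: the remaining points.} Suppose that $x$
  has a tile that is not a vertex tile, and that Cases 1 to 3 do not apply
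  for any choice of such a tile as $f$. Then $x$ lies on three edge tiles
  $f_1,f_2,f_3$. Let $e_1,e_2,e_3$ be the vectors of their robot edges, and
  put $\mu_{pq}=\nu_{f_p}\cdot e_q$. We have $\mu_{pp}=0$. Since Cases 1
  and 2 do not apply,
  \[
    \mu_{21}\mu_{31}>0,\qquad\mu_{12}\mu_{32}>0,\qquad\mu_{13}\mu_{23}>0.
  \]
  So the two terms on the right of
  \begin{equation}\label{eq:det}
    \det(\nu_{f_1},\nu_{f_2},\nu_{f_3})\,\det(e_1,e_2,e_3)
    =\mu_{12}\mu_{23}\mu_{31}+\mu_{13}\mu_{21}\mu_{32}
  \end{equation}
  are nonzero and have the same sign. Classify $x$ by $(e_1,e_2,e_3)$ and
  the signs of all $\mu_{pq}$. There are $O(1)$ classes.

  Fix a class, the tile $f=f_1$, and a slab of $f$. For $p=2,3$, let $\G_p$
  be the set of tiles $g$ crossing the slab such that $\nu_g\cdot e_q$ has
  the sign of $\mu_{pq}$ for $q=1,2,3$. These tiles are all ceilings or all
  floors, say ceilings. By the computation in \eqref{eq:det},
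  $\det(\nu_f,\nu_g,\nu_h)$ has the same nonzero sign for all $g\in\G_2$
  and $h\in\G_3$. Let $w$ be the horizontal vector in $f$. The segment of
  $g$ has slope $-(\nu_g\cdot w)/(\nu_g\cdot e_1)$, so the slope of $g$
  minus that of $h$ is
  \[
    \frac{(\nu_g\times\nu_h)\cdot(e_1\times w)}{(\nu_g\cdot e_1)(\nu_h\cdot e_1)}.
  \]
  Since $e_1\times w$ is a fixed multiple of $\nu_f$, this difference has a
  fixed nonzero sign. Slopes decrease along a concave envelope. So at most
  one of its breakpoints joins a tile of $\G_2$ to a tile of $\G_3$, and
  the slab contains at most one point of the class.
\end{proof}

A triple point is a lonely leaf of at most three graphs $\Gamma_i$. Apply
Lemma~\ref{lem:bands} and the second bound of Lemma~\ref{lem:lonely} to a
subfamily $R$. Together with Lemma~\ref{lem:basic}, they give
$L(R)=O(|R|N(R))$. So Lemma~\ref{lem:recurrence} applies with
$\beta=O(1)$.

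\begin{theorem}\label{thm:belt}
  The free space of a fixed belt polytope among $k$ disjoint convex
  polytopes in general position, with $n$ vertices in total, has complexity
  $O(nk)$.
\end{theorem}

\subsection{Lower bounds}
Let $n\ge k\ge12$ and $q=\lfloor k/4\rfloor$. Both constructions use at
most $k$ obstacles with at most $n$ vertices in total. The first bound is
noted in~\cite{Nivasch}.

\begin{lemma}\label{lem:lower1}
  For every $B$, there are obstacles in general position whose free space
  has $\Omega(nk)$ vertices.
\end{lemma}
\begin{proof}
  Choose the vertical direction so that $B$ has a unique lowest vertex $v$.
  Let $A_1$ be a long horizontal prism, whose cross-section has
  $\lfloor n/4\rfloor$ vertices on a very flat concave arc. When $v$ slides
  along an upper long edge of $A_1$, the robot touches $A_1$ only at $v$,
  and its position traces an edge of $P_1$. Above $A_1$, at half the height
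  of $B$, place $q$ long horizontal segments orthogonal to these edges and
  far apart. During each slide, the robot is alternately penetrated by one
  segment and disjoint from all of them. So $\Omega(n)$ edges of $P_1$
  carry at least $q$ vertices each. All conditions used are open, and
  survive a perturbation into general position.
\end{proof}

\begin{lemma}\label{lem:lower2}
  If $B$ is not a belt polytope, there are obstacles in general position
  whose free space has $\Omega(nk\alpha(k))$ vertices.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:belt}, $B$ has an edge $e$, which we take to be
  vertical, such that some vertex of the projection $\bar B$ along $e$ is
  the image of a single vertex $v$ of $B$. Choose affine coordinates
  $(\xi,\zeta)$ in the horizontal plane so that $e$ projects to the origin
  and $\bar B\subset\{\zeta\ge|\xi|\}$.

  We first work in this plane. Take $q$ segments whose upper envelope, with
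  respect to $\zeta$, contains $\Omega(q\alpha(q))$ crossings~\cite{WS}.
  For $t=1,\dots,\lfloor n/k\rfloor$ and a small $\eta>0$, apply to them
  the map
  \[
    (\xi,\zeta)\mapsto(t+\eta\xi,\ -t^2-2t\eta\xi+\eta^2\zeta).
  \]
  Let $Q_j$ be the convex hull of all images of the $j$-th segment. Let $X$
  be the set of all images of the crossings, so that
  $|X|=\Omega(n\alpha(k))$.

  For each crossing and each segment, choose a nonvertical line as follows.
  If the segment contains the crossing, take its own line. Otherwise take a
  line with the crossing strictly above it and the segment below it. As
  $\eta\to0$, the $t$-th image of this line tends to the tangent of the
  parabola $\zeta=-\xi^2$ at $\xi=t$. The other images of the segment tend
  to points strictly below that tangent. Hence, for small $\eta$, each
  $p\in X$ is a crossing of upper edges of two polygons $Q_j$, and every
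  other $Q_j$ lies below a line passing strictly below $p$. Now apply
  $(\xi,\zeta)\mapsto(\eta'\xi,\eta'^2\zeta)$ to the polygons and to $X$.
  For small $\eta'$, all these lines have slopes in $(-1,1)$, and the
  polygons are as close to the origin as we wish. Then $\bar B+p$ meets two
  polygons, only at $p$, and misses the others.

  Lift the polygons to distinct heights within the middle third of $e$.
  Start from $B+p$, $p\in X$, and move the robot upward by less than
  $|e|/3$. Its position stays in the relative interiors of two nonparallel
  vertical facets of Minkowski sums, and it meets no other polygon.

  Put $\lambda=|e|/(3q+3)$. Choose a vertical plane that cuts $v$ off $B$,
  so close to $v$ that the heights in the cross-section differ from that of
  $v$ by less than $\lambda/3$. This is possible because $v$ is the only
  point of $B$ over its vertex of $\bar B$. For small $\eta'$, the plane
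  cuts every $B+p$ in the same way, and misses the polygons. In this plane,
  place $q$ long horizontal segments at heights
  $\lambda,2\lambda,\dots,q\lambda$ above $v$. They block each upward
  motion during $q$ disjoint intervals. The start of each interval is a
  free placement touching three obstacles.

  After a common small generic horizontal shift of the polygons, no such
  placement lies on an edge of the Minkowski sum of a blocking segment. So
  we have $q|X|=\Omega(nk\alpha(k))$ convex vertices.
  Lemma~\ref{lem:perturb} completes the proof.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:belt}, with
Lemmas~\ref{lem:perturb}, \ref{lem:lower1} and~\ref{lem:lower2}, give the
classification.

\begin{theorem}\label{thm:main}
  Let $B$ be a fixed three-dimensional convex polytope, and let
  $n\ge k\ge12$. Consider at most $k$ disjoint convex obstacles in general
  position, with at most $n$ vertices in total. The maximum complexity of
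  the free space of $B$ is $\Theta(nk)$ if $B$ is a belt polytope, and
  $\Theta(nk\alpha(k))$ otherwise. Without general position, the same
  bounds hold for the maximum number of vertices.
\end{theorem}

\begin{corollary}
  Among disjoint polyhedral obstacles of total complexity $n$, not
  necessarily convex, the maximum number of vertices of the free space of
  $B$ is $\Theta(n^2)$ if $B$ is a belt polytope, and
  $\Theta(n^2\alpha(n))$ otherwise.
\end{corollary}
\begin{proof}
  Triangulate the obstacle boundaries into $O(n)$ simplices with disjoint
  relative interiors. If the interior of the robot avoids them, it lies
  either inside one obstacle or outside all of them. So the free space is a
  union of connected components of the free space among the simplices. Both
  bounds now follow from Theorem~\ref{thm:main} with $k=\Theta(n)$.
\end{proof}

For such obstacles in general position, the number of edges and faces is at
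most a constant times the number of vertices, plus
$O(n^2)$~\cite[Section~2]{Nivasch}. So the corollary also gives the full
complexity.

\end{document}
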